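\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*),itemsep=3pt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ee}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\T}{\mathbf T}
\newcommand{\sg}{\square}
\newcommand{\lse}{\le_{\rm se}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Infinite geodesics and eternal solutions]{Classification of infinite geodesics in Brownian last-passage percolation and of eternal solutions at positive temperature}
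\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in Brownian last-passage percolation (BLPP), almost surely, every semi-infinite geodesic other than a horizontal or vertical ray is a Busemann geodesic. Each exceptional direction therefore carries exactly two coalescing families. We find the number of geodesics from every point in every direction, and we show that the only bi-infinite geodesics are straight lines. The classification comes from a description of the Martin boundary that holds at every temperature: each eternal solution with a given direction is a combination of the two Busemann functions of that direction. At positive temperature this identifies all extremal Gibbs measures of the O'Connell--Yor polymer. A total positivity argument gives the same description for the eternal solutions of the KPZ equation with a given slope.
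\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
In a planar growth model, Busemann functions produce semi-infinite geodesics from every point and in every direction. This paper asks whether they produce all of them.

For Brownian last-passage percolation (BLPP), Sepp\"al\"ainen and Sorensen \cite[Theorem 2.8]{SS} found a random countable dense set $\Theta$ of directions with the following property. Geodesics with a common direction $\theta\notin\Theta$ coalesce, while each $\theta\in\Theta$ carries \emph{at least} two coalescing families. The first open problem in \cite[Section 6]{SS} asks whether a further geodesic can run between these two families. The fifth asks whether bi-infinite geodesics exist. We settle both problems, and then prove the corresponding statements at positive temperature.

\subsection{The third geodesic}
Coupier \cite{Cou} excluded three geodesics with a common root and direction in the exponential corner growth model, using its link to TASEP. This was an input to the full description of geodesics in \cite{JRS23}. Busani \cite{Bus} excluded a third family in the directed landscape by means of line ensembles. Most recently, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS26b} treated the lattice corner growth model with general i.i.d.\ weights, using a discrete Green's theorem. These results do not cover BLPP, for which the statement appears as an expectation in \cite{RS24}. Bi-infinite geodesics were excluded for exponential weights in \cite{BBS,BHS}.

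\subsection{Eternal solutions and positive temperature}
We determine all limits of differences of passage times in a given direction, and all eternal solutions of the dynamic programming equation with that direction. This says more than the classification of geodesics; compare \cite[Remark 4.8]{JRS26b}. For the directed landscape, results of this kind are in \cite{BBSo,RS26}, where Busani's theorem is available. We argue in the opposite order and obtain the geodesics from the eternal solutions.

This order of proof also works at positive temperature. There, exceptional directions are known to exist for the inverse-gamma polymer \cite{BFS} and for the KPZ equation \cite{GRSS}. It is conjectured in \cite{JRS26a} that the Busemann process generates all nontrivial extremal Gibbs measures of polymers in the KPZ class, and the missing step is identified there as an analogue of the absence of a third geodesic. We prove this statement for the O'Connell--Yor polymer, and its analogue for eternal solutions of the KPZ equation. We know of no earlier positive-temperature model for which it has been proved.

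\subsection{Queues and total positivity}
As in \cite{Bus}, we cover a compact set of directions by $O(1/\delta)$ intervals of length $\delta$ and need an error $o(\delta)$ from each. Our error is $O(\delta^2)$ and arises as follows. By the Burke property \cite{OY}, one Busemann function transforms the environment into a new environment with the same law. We show that eternal solutions lift to the new environment (Lemma \ref{l:lift}). After two lifts, all solutions with direction in the given interval are passage times across the same two Brownian lines, with boundary data controlled by a third line. On a bounded set, the third line matters only if two independent queues of typical length $1/\delta$ are both short (Lemma \ref{l:three}). Without the third line, only two degrees of freedom remain. For the KPZ equation, the lifting is replaced by the convexity of a planar curve, which follows from total positivity.

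Several ingredients are borrowed. Lemma \ref{l:iso} is the two-line isometry of the Pitman transform \cite{BBO,DOV}, closely related to \cite[Lemma 7.6]{SS}. Repeated changes of environment of this kind underlie the Busemann shear of Dauvergne and Vir\'ag \cite{DV}. The use of two independent random walks to exclude bi-infinite paths comes from \cite{BBS}; see \cite{BS} for inverse-gamma polymers.

\subsection{Organization of the paper}
Section \ref{s:main} contains the definitions and the main theorems on geodesics. Section \ref{s:martin} describes the eternal solutions at all temperatures, Section \ref{s:pos} treats Gibbs measures and the KPZ equation, and Section \ref{s:open} lists what remains open. The proofs occupy Sections \ref{s:pf1}--\ref{s:pf3}. The appendix states the results we take from the literature.

\section{Definitions and main results}\label{s:main}

\subsection{Notation}
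\begin{enumerate}
\item The symbol $\sg$ denotes a sign, $-$ or $+$. We write $\zero=(0,0)$.
\item For a function $f$ on $\R$, $f(s,t)=f(t)-f(s)$. For a function $U$ on $\Z\times\R$, $U_m=U(m,\cdot)$.
\item For $\x=(m,s)$ and $\y=(n,t)$, we write $\x\le\y$ if $m\le n$ and $s\le t$. We write $\x\preccurlyeq\y$ if $m\ge n$ and $s\le t$, that is, if $\y$ is southeast of $\x$.
\item $U\lse V$ means that $(V-U)(\x)\le (V-U)(\y)$ whenever $\x\preccurlyeq\y$.
\item Brownian motions are two-sided, vanish at $0$ and have variance one.
\end{enumerate}

\subsection{Geodesics and the Busemann process}
The \emph{environment} is a family $\mathbf B=(B_k)_{k\in\Z}$ of independent Brownian motions. A path from $\x=(m,s)$ to $\y=(n,t)\ge\x$ is a sequence $s=\tau_{m-1}\le\tau_m\le\dots\le\tau_n=t$, viewed as the staircase that follows level $k$ from $\tau_{k-1}$ to $\tau_k$. Its energy is $\sum_{k=m}^nB_k(\tau_{k-1},\tau_k)$. The maximal energy is $L_{\x,\y}$, and a maximizer is a \emph{geodesic}.

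A semi-infinite or bi-infinite staircase is a geodesic if all its finite pieces are. A semi-infinite staircase has \emph{direction} $\theta\in[0,\infty]$ if $\tau_n/n\to\theta$. One that ends in a horizontal ray has direction $\infty$. Two staircases \emph{coalesce} if they agree from some point on.

Let $\mathcal B^{\theta\sg}(\x,\y)$, $\theta>0$, be the Busemann process of \cite[Theorem 3.1]{SS}. For fixed $\theta$, both signs almost surely give $\lim_n[L_{\x,(n,n\theta)}-L_{\y,(n,n\theta)}]$. In general the signs denote the left and right limits in $\theta$. Set
\[
W^{\theta\sg}(\x)=\mathcal B^{\theta\sg}(\x,\zero),\qquad \Theta=\{\theta>0:W^{\theta-}\ne W^{\theta+}\}.
\]
For $\x=(m,s)$, let $\T^{\theta\sg}_\x$ be the set of sequences $s=\tau_{m-1}\le\tau_m\le\cdots$ such that each $\tau_k$, $k\ge m$, maximizes $B_k+W^{\theta\sg}_{k+1}$ over $[\tau_{k-1},\infty)$. These are the $\theta\sg$ \emph{Busemann geodesics} from $\x$.

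Let $\theta^L_\x$ be the supremum of those $\theta$ for which some element of $\T_\x^{\theta-}$ has $\tau_m=s$. Let $\theta^R_\x\le\theta^L_\x$ be the supremum of those $\theta$ for which every element does, with $\sup\varnothing=0$. By \cite[Theorem 4.29]{SS}, these are the directions of the two competition interfaces from $\x$.

\subsection{Main theorems}

\begin{theorem}\label{t:geo}
Almost surely, the following statements hold for all $\theta>0$ and $\x\in\Z\times\R$.
\begin{enumerate}
\item The set of semi-infinite geodesics from $\x$ with direction $\theta$ is $\T_\x^{\theta-}\cup\T_\x^{\theta+}$. The geodesics with direction $\theta$ form one coalescing family if $\theta\notin\Theta$, and exactly two if $\theta\in\Theta$.
\item The number of semi-infinite geodesics from $\x$ with direction $\theta$ is
\[
\begin{cases}
1+\mathbf 1\{\theta^R_\x<\theta<\theta^L_\x\},&\theta\notin\Theta,\\[2pt]
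2+\mathbf 1\{\theta^R_\x<\theta\le\theta^L_\x\}+\mathbf 1\{\theta^R_\x\le\theta<\theta^L_\x\},&\theta\in\Theta.
\end{cases}
\]
Each of the values $1,2,3,4$ is attained by some pair $(\x,\theta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The only other semi-infinite geodesics are the horizontal and vertical rays (Theorem \ref{t:prior}). Part (ii) uses the fact that a geodesic with direction $\theta>0$ never takes two vertical steps in a row. The absence of such double steps is noted in \cite{RS24}. We prove the version we need as Lemma \ref{l:double}.
\end{remark}

\begin{theorem}\label{t:bi}
Almost surely, every bi-infinite geodesic is a horizontal or a vertical line.
\end{theorem}

\section{Eternal solutions and the Martin boundary}\label{s:martin}

We now allow an inverse temperature $\beta\in(0,\infty]$. Brownian scaling reduces every finite $\beta$ to $\beta=1$, so we take $\beta\in\{1,\infty\}$. Define
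\[
a\oplus b=\begin{cases}\log(e^a+e^b),&\beta=1,\\ \max(a,b),&\beta=\infty,\end{cases}
\qquad
\bigoplus_{t\in I}f(t)=\begin{cases}\log\int_Ie^{f(t)}\,dt,&\beta=1,\\ \sup_{t\in I}f(t),&\beta=\infty.\end{cases}
\]
For $\x=(m,s)\le\y=(n,t)$, let $L_{\x,\y}$ be the $\bigoplus$ of the energy over $(\tau_m,\dots,\tau_{n-1})$. Thus $L_{\x,\y}=B_m(s,t)$ if $n=m$. Set $L_{\x,\y}=-\infty$ if $\x\not\le\y$. For $\beta=1$ this is the free energy of the O'Connell--Yor polymer.

Let $c(\lambda)=1/\lambda$ if $\beta=\infty$, and $c(\lambda)=-\Gamma'(\lambda)/\Gamma(\lambda)$ if $\beta=1$. In both cases $c$ is strictly convex, and the equation $-c'(\lambda)=\theta$ defines a smooth decreasing bijection $\theta\mapsto\lambda(\theta)$ of $(0,\infty)$.

An \emph{eternal solution} is an upper semicontinuous function $U:\Z\times\R\to\R$ with
\begin{equation}\label{e:eternal}
U_m(s)=\bigoplus_{t\ge s}\bigl[B_m(s,t)+U_{m+1}(t)\bigr]\qquad\text{for all }(m,s).
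\end{equation}
It has \emph{direction} $\theta$ if $U_m(t)/t\to-\lambda(\theta)$ as $|t|\to\infty$, for every $m$. A sequence $\z_j=(n_j,t_j)$ is \emph{$\theta$-directed} if $n_j\to\infty$ and $t_j/n_j\to\theta$. Put $H_\z(\x)=L_{\x,\z}-L_{\zero,\z}$. Convergence of functions on $\Z\times\R$ is always locally uniform.

The first theorem is essentially known \cite{ARS,SS}. We include a proof because it falls out of lemmas that we need anyway.

\begin{theorem}\label{t:buse}
There are functions $W^{\theta\sg}$, determined by $\mathbf B$, that almost surely have these properties.
\begin{enumerate}
\item Each $W^{\theta\sg}$ is a continuous eternal solution with direction $\theta$ and $W^{\theta\sg}(\zero)=0$. If $\gamma<\theta$, then $W^{\gamma+}\lse W^{\theta-}\lse W^{\theta+}$.
\item If $\theta$ is rational, then $W^{\theta-}=W^{\theta+}=:W^\theta$, and $H_{\z_j}\to W^\theta$ along every $\theta$-directed sequence. For every $\theta$, the functions $W^{\theta-}$ and $W^{\theta+}$ are the limits of $W^\gamma$ along rationals $\gamma\uparrow\theta$ and $\gamma\downarrow\theta$.
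\end{enumerate}
\end{theorem}

By (ii), these are the functions of Section \ref{s:main} when $\beta=\infty$. For both values of $\beta$, define $\Theta$ as before and let
\[
\Sigma^\theta=\bigl\{(W^{\theta-}+a)\oplus(W^{\theta+}+b):\ a,b\in[-\infty,0],\ a\oplus b=0\bigr\}.
\]

\begin{theorem}\label{t:martin}
Let $\beta\in\{1,\infty\}$. Almost surely, the following statements hold for all $\theta>0$.
\begin{enumerate}
\item The eternal solutions with direction $\theta$ that vanish at $\zero$ are exactly the elements of $\Sigma^\theta$.
\item Along any $\theta$-directed sequence, every subsequence of $H_{\z_j}$ has a further subsequence that converges to an element of $\Sigma^\theta$. Every element of $\Sigma^\theta$ is such a limit.
\end{enumerate}
\end{theorem}

At zero temperature, solutions without a direction can be described as well.

\begin{corollary}\label{c:all}
Let $\beta=\infty$. Almost surely, every eternal solution has the form $\sup_{\theta,\sg}(W^{\theta\sg}+a_{\theta\sg})$ with constants $a_{\theta\sg}\in[-\infty,\infty)$.
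\end{corollary}

\section{Polymer measures and the KPZ equation}\label{s:pos}

\subsection{The O'Connell--Yor polymer}
Let $\beta=1$ and $\x=(m,s)$. A \emph{Gibbs measure rooted at $\x$} is a law on real sequences $s=\tau_{m-1}<\tau_m<\cdots$ such that, for each $n>m$, the conditional density of $(\tau_m,\dots,\tau_{n-1})$ given $(\tau_k)_{k\ge n}$ is
\begin{equation}\label{e:gibbs}
\exp\Bigl(\sum_{k=m}^nB_k(\tau_{k-1},\tau_k)-L_{\x,(n,\tau_n)}\Bigr).
\end{equation}
It has direction $\theta$ if $\tau_n/n\to\theta$ almost surely. A \emph{bi-infinite Gibbs measure} is a law on strictly increasing real sequences $(\tau_k)_{k\in\Z}$ under which each block $(\tau_m,\dots,\tau_{n-1})$ has conditional density \eqref{e:gibbs} given the other coordinates, with $\x=(m,\tau_{m-1})$.

An eternal solution $U$ defines a Gibbs measure $\Pi^U_\x$, under which $(\tau_m,\dots,\tau_n)$ has density
\begin{equation}\label{e:doob}
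\exp\Bigl(\sum_{k=m}^nB_k(\tau_{k-1},\tau_k)+U_{n+1}(\tau_n)-U(\x)\Bigr).
\end{equation}
Write $\Pi_\x^{\theta\sg}$ when $U=W^{\theta\sg}$.

\begin{theorem}\label{t:gibbs}
Almost surely, the following statements hold for all $\x\in\Z\times\R$.
\begin{enumerate}
\item For each $\theta>0$, the Gibbs measures rooted at $\x$ with direction $\theta$ are exactly the convex combinations of $\Pi_\x^{\theta-}$ and $\Pi_\x^{\theta+}$. These two measures differ if and only if $\theta\in\Theta$.
\item The extremal Gibbs measures rooted at $\x$ are exactly the measures $\Pi_\x^{\theta\sg}$.
\item There is no bi-infinite Gibbs measure.
\end{enumerate}
\end{theorem}

\subsection{The KPZ equation}
Let $\cZ(t,y\,|\,r,z)$, $r<t$, be the Green's function of the stochastic heat equation $\partial_tu=\frac12\partial_{yy}u+u\,\mathcal W$, where $\mathcal W$ is space-time white noise. An \emph{eternal solution with slope $\lambda\in\R$} is a continuous function $u:\R^2\to(0,\infty)$ such that
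\begin{equation}\label{e:she}
u(t,y)=\int_\R\cZ(t,y\,|\,r,z)\,u(r,z)\,dz\qquad(r<t),
\end{equation}
and such that $y^{-1}\log u(t,y)\to\lambda$ as $|y|\to\infty$ for each $t\in\Z$. Then $\log u$ is the Hopf--Cole solution of the KPZ equation. Let $b^{\lambda\sg}$ be the Busemann process of \cite{JRS22}, and put $w^{\lambda\sg}(t,y)=\exp b^{\lambda\sg}(0,0,t,y)$. By \cite[Theorem 1.4]{GRSS}, $w^{\lambda-}\neq w^{\lambda+}$ for a random countable dense set of $\lambda$.

\begin{theorem}\label{t:kpz}
Almost surely, for all $\lambda\in\R$, the eternal solutions with slope $\lambda$ are exactly the functions $a\,w^{\lambda-}+b\,w^{\lambda+}$ with $a,b\ge0$ and $a+b>0$.
\end{theorem}

\section{Open problems}\label{s:open}
Our estimates use exact distributions, and they leave the following questions open.
\begin{enumerate}
\item Does Theorem \ref{t:martin} hold for lattice models with general weights? At positive temperature, the convexity argument of Section \ref{ss:kpz} does not use solvability, but it needs a substitute for Lemma \ref{l:three}. We have not carried this out even for inverse-gamma weights.
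\item Is every positive solution of \eqref{e:she}, with or without a slope, a mixture of the functions $w^{\lambda\sg}$?
\end{enumerate}

\section{Proofs of Theorems \ref{t:buse} and \ref{t:martin}}\label{s:pf1}

Throughout this section $\beta\in\{1,\infty\}$.

\subsection{Queuing maps}
For continuous $f$ and Borel $G$, let
\[
\Phi_fG(s)=\bigoplus_{t\ge s}[f(s,t)+G(t)].
\]
The operator $\Phi_f$ is monotone and commutes with $\oplus$ and with the addition of constants. The function $\Phi_fG+f$ is nonincreasing. Equation \eqref{e:eternal} reads $U_m=\Phi_{B_m}U_{m+1}$.

Let $B,Z$ be continuous functions that vanish at $0$ and satisfy $\limsup_{t\to\infty}t^{-1}(B-Z)(t)<0$. Define $Q=Q(Z,B)$, $D=D(Z,B)$ and $R=R(Z,B)$ by
\[
Q(t)=\bigoplus_{u\ge t}[B(t,u)-Z(t,u)],\qquad D=Z+Q(0)-Q,\qquad R=B-Q(0)+Q.
\]
Then $\Phi_B(-Z)=Q(0)-D$. The Burke property of these maps is stated in Theorem \ref{t:burke}.

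\begin{lemma}\label{l:iso}
$\Phi_B\Phi_Z=\Phi_D\Phi_R$.
\end{lemma}

\begin{proof}
Let $\varphi=B-Z$ and $M(t)=\bigoplus_{u\ge t}\varphi(u)$. Then $D=B-M+M(0)$ and $R=Z+M-M(0)$. Comparing the kernels of the two operators, we must show that for $s\le z$,
\[
\bigoplus_{[s,z]}\varphi=M(s)+M(z)+\bigoplus_{[s,z]}(\varphi-2M).
\]
If $\beta=1$, this follows from $(e^M)'=-e^\varphi$ and $(e^{-M})'=e^{\varphi-2M}$.

Let $\beta=\infty$. The identity is clear if $M(s)=M(z)$. Otherwise the left side is $M(s)$. On $[s,z]$ we have $\varphi-2M\le-M\le-M(z)$, with equality at the last $t\in[s,z]$ such that $\varphi(t)=M(z)$. So the right side is also $M(s)$.
\end{proof}

\subsection{Stationary solutions and comparison}\label{ss:stat}
Fix a rational $\theta>0$ and let $\lambda=\lambda(\theta)$. By Theorem \ref{t:burke} and Kolmogorov's theorem, an extension of the probability space carries Brownian motions $h_m=h^\theta_m$ with drift $\lambda$ such that $h_m=D(h_{m+1},B_m)$ and $h_m$ is independent of $(B_k)_{k<m}$. We realize these families for all rational $\theta$ at once, conditionally independently given $\mathbf B$. Put
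\[
q_m=Q(h_{m+1},B_m)(0),\qquad Y_m=R(h_{m+1},B_m).
\]
Applying Theorem \ref{t:burke} level by level, downward from an arbitrary level, gives three facts:
\begin{itemize}
\item $\mathbf Y=(Y_m)_{m\in\Z}$ has the law of $\mathbf B$. We call it the \emph{dual environment} of $\mathbf B$ at $\theta$.
\item $h_m$ is independent of $(Y_k)_{k\ge m}$.
\item The $q_m$ are i.i.d.\ with mean $c(\lambda)$.
\end{itemize}
Define $W^\theta$ by $W^\theta(\zero)=0$, $W_m^\theta=W_m^\theta(0)-h_m$ and $W_m^\theta(0)=W^\theta_{m+1}(0)+q_m$. It is an eternal solution with direction $\theta$. We call $h_m$ its \emph{profile} on level $m$.

For $\ve>0$, the variable $\sup_z(|h_n(z)-\lambda z|-\ve|z|)$ has an exponential tail. The Borel--Cantelli lemma and the law of large numbers therefore give, almost surely,
\begin{equation}\label{e:lln}
W_n^\theta(z)=-nc(\lambda)-\lambda z+o(n+|z|)\qquad\text{as $n\to\infty$, uniformly in $z$.}
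\end{equation}
We work on the event where this holds, and where every $h_m^\theta$, $B_m$ and $Y_m$ has its expected slope, for all rational $\theta$.

Write $K_n(\x,z)=L_{\x,(n-1,z)}$. For an eternal solution $U$ and an interval or union of intervals $I$, let
\[
U[n,I](\x)=\bigoplus_{z\in I}[K_n(\x,z)+U_n(z)].
\]
Iterating \eqref{e:eternal} gives $U=U[n,\R]$ below level $n$.

\begin{lemma}\label{l:loc}
Let $0<\gamma<\theta<\delta$ with $\theta$ rational. There is $\kappa>0$ such that, on each compact set, $W^\theta[n,\R\setminus(\gamma n,\delta n)]\le-\kappa n$ for all large $n$.
\end{lemma}

\begin{proof}
For rational $\theta'$, \eqref{e:lln} and the convexity of $c$ give
\[
W_n^\theta(z)-W_n^{\theta'}(z)\le(\lambda(\theta')-\lambda(\theta))(z-\theta'n)+o(n+|z|).
\]
Take $\theta'\in(\gamma,\theta)$. For some $\kappa>0$ and large $n$, the right side is at most $-3\kappa n$ for all $z\le\gamma n$. Hence $W^\theta[n,(-\infty,\gamma n]]\le W^{\theta'}-3\kappa n$. For $z\ge\delta n$, take $\theta'\in(\theta,\delta)$ instead.
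\end{proof}

\begin{lemma}\label{l:comp}
Let $\gamma<\gamma'$ and $\delta'<\delta$ be positive, with $\gamma,\delta$ rational. For each compact set $C$ there are $\ve_n\to0$ such that, for all $\x\preccurlyeq\y$ in $C$ and large $n$,
\begin{align}
K_n(\y,z)+W^\gamma(\x)&\ge K_n(\x,z)+W^\gamma(\y)-\ve_n&&\text{for }z\ge\gamma'n,\label{e:c1}\\
K_n(\y,z)+W^\delta(\x)&\le K_n(\x,z)+W^\delta(\y)+\ve_n&&\text{for }z\le\delta'n.\label{e:c2}
\end{align}
\end{lemma}

\begin{proof}
For $z'\le z$ we have the crossing inequality
\[
K_n(\x,z')+K_n(\y,z)\ge K_n(\x,z)+K_n(\y,z').
\]
Indeed, a path from $\x$ to $(n-1,z)$ meets every path from $\y$ to $(n-1,z')$. Exchanging their jump times from the first level on which they meet preserves the total energy. It is also injective and preserves Lebesgue measure.

Add $W_n^\gamma(z')$ to both sides and apply $\bigoplus_{z'\le\gamma'n}$. By Lemma \ref{l:loc}, $W^\gamma[n,(-\infty,\gamma'n]]\to W^\gamma$ uniformly on $C$, and \eqref{e:c1} follows. The proof of \eqref{e:c2} is symmetric.
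\end{proof}

\begin{lemma}\label{l:dir}
Let $\theta>0$, and let $U$ be an eternal solution with $U_m(t)\le-\lambda(\theta)t+o(|t|)$ as $|t|\to\infty$, for each $m$. Then $W^\gamma\lse U\lse W^\delta$ for all rational $\gamma<\theta<\delta$. In particular, $U$ is continuous and has direction $\theta$.
\end{lemma}

\begin{proof}
Choose rationals $\gamma<\gamma'<\gamma''<\theta$ and let $I_n=(-\infty,\gamma'n]$. Apply \eqref{e:c2} with $(\delta',\delta)=(\gamma',\gamma'')$, add $U_n(z)$, and take $\bigoplus_{z\in I_n}$. For $t<s$ this gives
\[
\limsup_{n\to\infty}U[n,I_n](m,s)\le U_m(t)-W_m^{\gamma''}(t)+W_m^{\gamma''}(s).
\]
The right side tends to $-\infty$ as $t\to-\infty$, because $\lambda(\gamma'')>\lambda(\theta)$. Thus $U[n,I_n^c]\to U$ pointwise. Adding $U_n(z)$ to \eqref{e:c1} and taking $\bigoplus_{z\in I_n^c}$ now gives $W^\gamma\lse U$. The other bound is symmetric, with $t\to+\infty$.
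\end{proof}

\begin{lemma}\label{l:cpt}
Suppose that the functions $H_j$ are eternal solutions vanishing at $\zero$, or that $H_j=H_{\z_j}$ with both coordinates of $\z_j$ tending to $\infty$. Suppose that for some rational $\gamma<\delta$,
\[
W^\gamma(\y)-W^\gamma(\x)-o(1)\le H_j(\y)-H_j(\x)\le W^\delta(\y)-W^\delta(\x)+o(1),
\]
uniformly over $\x\preccurlyeq\y$ in compact sets. Then a subsequence converges to an eternal solution $H$ with $W^\gamma\lse H\lse W^\delta$.
\end{lemma}

\begin{proof}
The bounds make the sequence locally bounded and asymptotically equicontinuous, so a subsequence converges to a continuous $H$ with $W^\gamma\lse H\lse W^\delta$. For fixed $m$ and $s<T$, the identity
\[
H(m,s)=\bigl[B_m(s,T)+H(m,T)\bigr]\oplus\bigoplus_{s\le t\le T}\bigl[B_m(s,t)+H(m+1,t)\bigr]
\]
holds for $H_j$ when $j$ is large, and therefore for $H$. The first term tends to $-\infty$ as $T\to\infty$, since $H\lse W^\delta$. This gives \eqref{e:eternal}.
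\end{proof}

\begin{proof}[Proof of Theorem \ref{t:buse}]
By Lemma \ref{l:dir}, $W^\gamma\lse W^\delta$ for rational $\gamma<\delta$. By Lemma \ref{l:cpt}, the one-sided limits $W^{\theta\pm}$ exist and satisfy (i). For rational $\theta$ we have $W^{\theta-}\lse W^\theta\lse W^{\theta+}$. The horizontal and vertical increments of these three functions have the same means, because $\lambda(\cdot)$ and $c$ are continuous. So they agree almost surely.

Lemmas \ref{l:comp} and \ref{l:cpt} show the following for every $\theta>0$.
\begin{equation}\label{e:horo}
\parbox{0.85\textwidth}{Along a $\theta$-directed sequence, every subsequence of $H_{\z_j}$ has a limit point, and each limit point $H$ is an eternal solution with $W^{\theta-}\lse H\lse W^{\theta+}$.}
\end{equation}
For rational $\theta$ this gives $H_{\z_j}\to W^\theta$. In particular $W^\theta$ is a function of $\mathbf B$.
\end{proof}

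The last limit also shows that $h_m^\theta$ and the dual lines $(Y_k)_{k\ge m}$ are functions of $(B_k)_{k\ge m}$. We write $W^\theta[\mathbf B]$ when the environment needs to be named. By Lemma \ref{l:dir}, an eternal solution $U$ has direction $\theta$ if and only if
\begin{equation}\label{e:sand}
W^{\theta-}\lse U\lse W^{\theta+}.
\end{equation}

\subsection{Lifting to the dual environment}

\begin{lemma}\label{l:lift}
Fix a rational $\theta_1>0$. Let $h_m=h_m^{\theta_1}$, and let $\mathbf Y$ be the dual environment at $\theta_1$. Almost surely, for every $\theta<\theta_1$ and every eternal solution $U$ with direction $\theta$, there is an eternal solution $V$ for $\mathbf Y$ with direction $\theta$ such that $U_m=\Phi_{h_m}V_m$ for all $m$.
\end{lemma}

\begin{proof}
Lemma \ref{l:iso} gives
\begin{equation}\label{e:inter}
\Phi_{B_m}\Phi_{h_{m+1}}=\Phi_{h_m}\Phi_{Y_m}.
\end{equation}
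By Lemma \ref{l:dir}, $U_m+h_m$ is continuous and nonincreasing. It tends to $-\infty$ at $+\infty$, because $\lambda(\theta)>\lambda(\theta_1)$.

\smallskip\noindent\textbf{Case $\beta=\infty$.} Monotonicity of $U_n+h_n$ means that $\Phi_{h_n}U_n=U_n$. For $m\le n$ put $V_m^n=\Phi_{Y_m}\cdots\Phi_{Y_{n-1}}U_n$. By \eqref{e:inter}, $\Phi_{h_m}V_m^n=U_m$, and in particular $V_m^n\le U_m$. Hence $V^{n+1}_n\le U_n=V_n^n$. So the continuous functions $V_m^n$ decrease, as $n\to\infty$, to an upper semicontinuous $V_m\le U_m$.

Both $h_m+U_m$ and $Y_m+U_{m+1}$ tend to $-\infty$ at $+\infty$. By compactness, the decreasing limit can therefore be exchanged with the maxima in $\Phi_{h_m}V_m^n$ and $\Phi_{Y_m}V_{m+1}^n$. This gives
\begin{equation}\label{e:V}
U_m=\Phi_{h_m}V_m,\qquad V_m=\Phi_{Y_m}V_{m+1}.
\end{equation}
The first identity shows that $V_{m+1}$ is finite at arbitrarily large points. The second then shows that $V_m$ is finite everywhere.

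\smallskip\noindent\textbf{Case $\beta=1$.} By \eqref{e:eternal}, the functions $e^{U_m+B_m}$ and $e^{-h_m+B_m}$ are $C^1$. So is their ratio $e^{U_m+h_m}$. Define $V_m$ by
\[
e^{V_m}=-e^{-h_m}\bigl(e^{U_m+h_m}\bigr)'\ge0.
\]
Integration gives $U_m=\Phi_{h_m}V_m$. By \eqref{e:inter}, $\Phi_{h_m}V_m=\Phi_{h_m}\Phi_{Y_m}V_{m+1}$, so $V_m=\Phi_{Y_m}V_{m+1}$ almost everywhere. The integral that defines $\Phi_{Y_m}V_{m+1}$ is thus finite at every point, and it is positive because $U_{m+1}$ is finite. By continuity, \eqref{e:V} holds everywhere and $V$ is real-valued.

\smallskip\noindent\textbf{Direction.} In both cases $V_m(u)\ge Y_m(u,t)+V_m(t)$ for $u\le t$. Therefore
\[
U_m(t-1)\ge V_m(t)+\bigoplus_{t-1\le u\le t}[h_m(t-1,u)+Y_m(u,t)]=V_m(t)+o(|t|).
\]
So $V_m(t)\le-\lambda(\theta)t+o(|t|)$, and Lemma \ref{l:dir} for the environment $\mathbf Y$ completes the proof.
\end{proof}

\subsection{The three-line estimate}

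\begin{lemma}\label{l:three}
Let $Z_1,Z_2,Z_3$ be independent Brownian motions with real drifts $\lambda_1<\lambda_2<\lambda_3\le\lambda_1+1$. For $s$ in a compact interval $J=[T',T]$, put
\[
\varphi_1(s)=Z_1(s,T),\qquad \varphi_2(s)=\bigoplus_{s\le t\le T}[Z_1(s,t)+Z_2(t,T)].
\]
There is a random variable $\rho>0$ with $\Ee\rho\le C_J(\lambda_3-\lambda_1)^2$ and the following property. Let $G:\R\to\R$ be such that $G+Z_3$ is nondecreasing and $F=\Phi_{Z_1}\Phi_{Z_2}G$ is finite. Then, on $J$,
\begin{equation}\label{e:three}
F=(\varphi_1+b_1)\oplus(\varphi_2+b_2)\oplus E,\qquad E\le\varphi_1+b_1+\log\rho,
\end{equation}
where $b_1=F(T)$ and $b_2\in\R$. In particular, $0\le F-(\varphi_1+b_1)\oplus(\varphi_2+b_2)\le\rho$ on $J$.
\end{lemma}

\begin{proof}
We have $F(s)=\bigoplus_{s\le t\le u}[Z_1(s,t)+Z_2(t,u)+G(u)]$. Split the range into the parts $T\le t$, $t\le T\le u$ and $u\le T$. This gives the identity in \eqref{e:three}, with $b_2=\Phi_{Z_2}G(T)$ and
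\[
E(s)=\bigoplus_{s\le t\le u\le T}[Z_1(s,t)+Z_2(t,u)+G(u)].
\]
For $u\le T$ we have $G(u)\le G(T)+Z_3(u,T)$. Thus $E\le\varphi_1+G(T)+N$, where
\[
N=\sup_{s\in J}\bigoplus_{s\le t\le u\le T}\bigl[(Z_2-Z_1)(t,u)+(Z_3-Z_1)(u,T)\bigr].
\]
For $u\ge T$ we have $G(u)\ge G(T)-Z_3(T,u)$. Thus $b_1\ge G(T)+S$, where
\[
S=\bigoplus_{T\le t\le u}[Z_1(T,t)+Z_2(t,u)-Z_3(T,u)].
\]
So \eqref{e:three} holds with $\rho=e^{N-S}$. The last assertion follows from $0\oplus\log\rho\le\rho$.

It remains to bound $\Ee\rho$. The variables $N$ and $S$ depend on increments on opposite sides of $T$, so they are independent. The drifts that enter $N$ are at most one, so $\Ee e^N\le C_J$. Taking the $\bigoplus$ over $u$ first gives
\[
S=Q(Z_3,Z_2)(T)+Q\bigl(D(Z_3,Z_2),Z_1\bigr)(T).
\]
The second term depends only on $Z_1$ and on the increments of $D(Z_3,Z_2)$ to the right of $T$. By Theorem \ref{t:burke}, the two terms are independent, and
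\[
\Ee e^{-S}\le(\lambda_3-\lambda_2)(\lambda_3-\lambda_1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:martin}}

\begin{proof}[Proof of Part (i)]
Elements of $\Sigma^\theta$ are clearly eternal solutions with direction $\theta$. We prove the converse in four steps.

\smallskip\noindent\textbf{Step 1: two lifts.} Fix $m$ and rationals $\theta_1>\theta_2>\theta_3$. Let $\mathbf Y$ be the dual environment of $\mathbf B$ at $\theta_1$, and let $\mathbf Y'$ be the dual environment of $\mathbf Y$ at $\theta_2$. Let $Z_1,Z_2,Z_3$ be the level-$m$ profiles of $W^{\theta_1}[\mathbf B]$, $W^{\theta_2}[\mathbf Y]$ and $W^{\theta_3}[\mathbf Y']$.

Then $Z_1$ is independent of $(Y_k)_{k\ge m}$. These lines determine $Z_2$ and $(Y'_k)_{k\ge m}$, which are independent of each other. Finally, $(Y'_k)_{k\ge m}$ determines $Z_3$. So the $Z_i$ are independent Brownian motions with drifts $\lambda(\theta_i)$.

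Let $U$ be an eternal solution with direction $\theta\in(\theta_3,\theta_2)$. Two applications of Lemma \ref{l:lift} give $U_m=\Phi_{Z_1}\Phi_{Z_2}V'_m$, where $V'$ is an eternal solution for $\mathbf Y'$ with direction $\theta$. By Lemma \ref{l:dir}, $V'_m+Z_3$ is nondecreasing. Thus Lemma \ref{l:three} applies to $U_m$, with $\varphi_1,\varphi_2,\rho$ that do not depend on $U$ or $\theta$.

\smallskip\noindent\textbf{Step 2: all directions at once.} Fix an integer $T\ge2$ and let $J=[-T,T]$. For large $k$, consider the triples
\[
(\theta_3,\theta_2,\theta_1)=2^{-k}(j,\,j+2,\,j+3),\qquad j\in\Z,
\]
that lie in $[1/T,T]$. There are $O(2^k)$ of them, and each has $\Ee\rho=O(4^{-k})$. The sum of their variables $\rho$ therefore tends to zero almost surely as $k\to\infty$. Intersecting over $m$ and $T$, we obtain a full-probability event on which the following holds.
\begin{quote}
For all $\theta>0$, $m\in\Z$, $T>0$ and $\ve>0$ there are $\varphi_1,\varphi_2$ such that, for every eternal solution $U$ with direction $\theta$, the function $U_m$ is within $\ve$ on $[-T,T]$ of some $(\varphi_1+b_1)\oplus(\varphi_2+b_2)$ with $b_1,b_2\in\R$.
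\end{quote}

\smallskip\noindent\textbf{Step 3: one level.} Consider three functions $F_i=(\varphi_1+b_{i1})\oplus(\varphi_2+b_{i2})$, labeled so that $b_{i2}-b_{i1}$ is nondecreasing in $i$. Then $F_2=(F_1+a)\oplus(F_3+b)$ for some $a,b\in[-\infty,\infty)$. For $\beta=1$ this is a statement about three vectors in a quadrant. For $\beta=\infty$, take $a=b_{21}-b_{11}$ and $b=b_{22}-b_{32}$.

Let $U$ have direction $\theta$. Let $f^-,f,f^+$ be $W_m^{\theta-},U_m,W_m^{\theta+}$, each shifted to vanish at $0$. By Step 2, one of these is within $2\ve$ on $[-T,T]$ of a combination of the other two. Evaluation at $0$ shows that the coefficients satisfy $|a\oplus b|\le2\ve$. Let $\ve\to0$ and $T\to\infty$ along a subsequence on which the roles of the three functions are fixed and $(a,b)$ converges in $[-\infty,0]^2$. Then one of the three functions is exactly a combination of the other two on all of $\R$.

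Suppose that $f^-=(f+a)\oplus(f^++b)$, that is,
\[
(f-f^-+a)\oplus(f^+-f^-+b)=0 .
\]
By \eqref{e:sand}, both terms are nondecreasing. Hence one of them is finite and constant. For $\beta=1$, this is because two nondecreasing functions with constant sum are constant. For $\beta=\infty$, if each term were negative somewhere, both would be negative far to the left. So $f=f^-$ or $f^+=f^-$, and by \eqref{e:sand} we get $f=f^-$ in either case. In the same way, $f=f^+$ if $f^+$ is a combination of the other two functions. In all cases, therefore,
\[
U_m=(W_m^{\theta-}+a_m)\oplus(W_m^{\theta+}+b_m)\qquad\text{for some }a_m,b_m\in[-\infty,\infty).
\]

\smallskip\noindent\textbf{Step 4: all levels.} By \eqref{e:eternal}, the same identity, with the same coefficients, holds on every level below $m$. If $U(\zero)=0$ and $m\ge0$, then $a_m\oplus b_m=0$. A subsequential limit of $(a_m,b_m)$ as $m\to\infty$ shows that $U\in\Sigma^\theta$.
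\end{proof}

\begin{proof}[Proof of Part (ii)]
The first assertion follows from \eqref{e:horo} and Part (i).

For the second, let $\Delta=W^{\theta+}-W^{\theta-}$, which is nondecreasing for $\preccurlyeq$. Up to additive constants, $\Sigma^\theta$ consists of $W^{\theta\pm}$ and the functions $W^{\theta-}+0\oplus(\Delta+\kappa)$, $\kappa\in\R$. Hence $\Sigma^\theta$ is totally ordered by $\lse$.

Fix $U\in\Sigma^\theta$ and $k\ge1$. Put $\x=(k,-k)$, $\y=(-k,k)$ and $g_n(t)=L_{\y,(n,t)}-L_{\x,(n,t)}$, which is continuous for $t>k$. For rational $\gamma<\theta<\delta$,
\[
\lim_ng_n(\gamma n)\le U(\y)-U(\x)\le\lim_ng_n(\delta n).
\]
By the intermediate value theorem, there are $t_n$ with $t_n/n\to\theta$ and $g_n(t_n)\to U(\y)-U(\x)$. Any limit point $H$ of $H_{(n,t_n)}$ lies in $\Sigma^\theta$. So $H-U$ is monotone for $\preccurlyeq$, and it takes the same value at $\x$ and $\y$. Therefore $H=U$ on the box with corners $\x$ and $\y$. A diagonal argument in $k$ finishes the proof.
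\end{proof}

\section{Proofs of Theorems \ref{t:geo} and \ref{t:bi} and of Corollary \ref{c:all}}\label{s:pf2}

Except in Lemma \ref{l:bi}, $\beta=\infty$ in this section. Every eternal solution then satisfies
\begin{equation}\label{e:dom}
U(\x)\ge L_{\x,\y}+U(\y)\qquad\text{for }\x\le\y.
\end{equation}

\subsection{Semi-infinite geodesics}
The next proof is the argument of Varadhan and Williams \cite{VW} for reflected Brownian motion in a wedge, in a critical case.

\begin{lemma}\label{l:double}
Almost surely, no semi-infinite geodesic other than a vertical ray has $\tau_{k-1}=\tau_k=\tau_{k+1}<\infty$ for some $k$.
\end{lemma}

\begin{proof}
Consider the last two steps of such a vertical run. They give $L_{(m,s),(m+2,T)}=B_{m+2}(s,T)$ for some $m$, some $s$ and some rational $T>s$. We exclude this for fixed $T$ and $m=1$.

For $r\ge0$ and $i=1,2,3$, put $A_i(r)=B_i(T-r,T)$ and $X_i(r)=L_{(i,T-r),(3,T)}$. Then $X_3=A_3$. For $i=1,2$ we have $X_i=A_i+\ell_i$, where $\ell_i(r)=\max_{[0,r]}(X_{i+1}-A_i)$. Thus $X_1\ge X_2\ge X_3$, and $\ell_i$ increases only when $X_i=X_{i+1}$. With $\omega=e^{\mathrm i\pi/3}$, put
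\[
\zeta=(X_1-X_2)+\omega(X_2-X_3)=(A_1+\omega^2A_2+\omega^4A_3)+\ell_1+\omega^2\ell_2 .
\]
We must show that $\zeta(r)\ne0$ for all $r>0$. This holds almost surely at each fixed $r$, since $X_2(r)>X_3(r)$ almost surely.

The martingale part of $\zeta$ is conformal, because $1+\omega^4+\omega^8=0$. The process $\ell_1$ increases only when $\zeta\in\omega\R$, and $\ell_2$ only when $\zeta\in\R$. So, away from $\zeta=0$, the quantity $\omega(d\ell_1+\omega^2d\ell_2)/\zeta$ is real. By It\^o's formula, from any rational time until $\zeta$ next vanishes,
\[
\operatorname{Im}(\omega\log\zeta)=\tfrac{\sqrt3}2\log|\zeta|+\tfrac12\arg\zeta
\]
is a continuous local martingale. It is therefore a time-changed Brownian motion and cannot tend to $-\infty$. Since $0\le\arg\zeta\le\pi/3$, the process $\zeta$ does not reach $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:geo}]
\textbf{Part (i).} Let $(\tau_k)$ be a geodesic from $\x=(m,s)$ with direction $\theta$, and put $\z_n=(n,\tau_n)$. By Theorem \ref{t:martin}, $H_{\z_n}$ has a limit point $H\in\Sigma^\theta$. Since $L_{\x,\z_n}=L_{\x,\z_k}+L_{\z_k,\z_n}$ for $k\le n$, we get $H(\x)=L_{\x,\z_k}+H(\z_k)$ for all $k\ge m$.

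The function $H$ is a maximum of two terms. One of them, say $W^{\theta\sg}+a$, equals $H$ at infinitely many $\z_k$. For these $k$, \eqref{e:dom} gives
\[
W^{\theta\sg}(\x)+a\le H(\x)=L_{\x,\z_k}+W^{\theta\sg}(\z_k)+a\le W^{\theta\sg}(\x)+a .
\]
So the energy of the path from $\x$ to $\z_k$ equals $W^{\theta\sg}(\x)-W^{\theta\sg}(\z_k)$. This forces equality in each of the inequalities
\[
W^{\theta\sg}_j(\tau_{j-1})\ge B_j(\tau_{j-1},\tau_j)+W^{\theta\sg}_{j+1}(\tau_j),\qquad m\le j<k.
\]
As $k$ can be arbitrarily large, the path belongs to $\T_\x^{\theta\sg}$.

Conversely, by Theorem \ref{t:prior}, Busemann geodesics are geodesics with direction $\theta$, and those with the same sign coalesce. Suppose that a $\theta-$ geodesic coalesces with a $\theta+$ geodesic. Then, for any $\x$ and $\y$, the geodesics of both signs from $\x$ and $\y$ pass through a common point $\z$. Hence $W^{\theta\sg}(\x)-W^{\theta\sg}(\y)=L_{\x,\z}-L_{\y,\z}$ for both signs, and $\theta\notin\Theta$.

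\smallskip\noindent\textbf{Part (ii).} By Lemma \ref{l:double}, an element of $\T_\x^{\theta\sg}$ makes its first horizontal move on level $m$ or on level $m+1$. Two elements that do so on the same level agree up to a point of $\Z\times\Q$, and hence coincide by Theorem \ref{t:prior}(ii). So $\T_\x^{\theta\sg}$ has one or two elements, and it has two exactly when it contains two elements with different $\tau_m$. Theorem \ref{t:prior}(iii) says when this happens.

The sets $\T_\x^{\theta-}$ and $\T_\x^{\theta+}$ are equal if $\theta\notin\Theta$, and they are disjoint if $\theta\in\Theta$ by Part (i). The formula follows.

For $\x\in\Z\times\Q$ the count is $1$ or $2$, according as $\theta\notin\Theta$ or $\theta\in\Theta$. By Theorem \ref{t:prior}(iii), some $\x$ has $\theta_\x^R<\theta_\x^L$. For this $\x$, the count is $3$ at $\theta=\theta_\x^L$, and it is $4$ for $\theta$ in the nonempty set $\Theta\cap(\theta_\x^R,\theta_\x^L)$.
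\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
Let $U$ be an eternal solution. For $t\ge0$, \eqref{e:dom} gives
\[
U_{k-1}(0)\ge\max_{[0,t]}(B_{k-1}-B_k)+B_k(t)+U_{k+1}(t).
\]
Hence $B_k(t)+U_{k+1}(t)\to-\infty$ as $t\to\infty$, and the suprema in \eqref{e:eternal} are attained. Following maximizers from $\x=(m,s)$ produces a path $\Gamma$ with finite jump times, along which \eqref{e:dom} is an equality. It is a semi-infinite geodesic.

If $\Gamma$ were vertical, then $U_k(s)=U_m(s)$ for all $k\ge m$, and \eqref{e:dom} would give $B_k(a,s)\le U_m(a)-U_m(s)$ for $a<s$. This is impossible, since almost surely $\sup_{k\ge m}\min_{t\in[b,b']}B_k(a,t)=\infty$ for all rationals $a<b<b'$. By Theorems \ref{t:prior}(i) and \ref{t:geo}, $\Gamma\in\T_\x^{\theta\sg}$ for some $\theta$ and $\sg$.

A $\theta\sg$ geodesic from any point $\y$ meets $\Gamma$ at some $\z$. Therefore
\[
U(\y)\ge L_{\y,\z}+U(\z)=W^{\theta\sg}(\y)+(U-W^{\theta\sg})(\z)=W^{\theta\sg}(\y)+(U-W^{\theta\sg})(\x).
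\]
So $U-W^{\theta\sg}$ attains its minimum at $\x$. Since $\x$ was arbitrary, the claim holds with $a_{\theta\sg}=\inf(U-W^{\theta\sg})$.
\end{proof}

\subsection{Bi-infinite geodesics}
The environment $\widehat B_m(t)=-B_{-m}(-t)$ has the law of $\mathbf B$, and $L_{\x,\y}[\mathbf B]=L_{-\y,-\x}[\widehat{\mathbf B}]$.

\begin{lemma}\label{l:bi}
Let $\beta\in\{1,\infty\}$. Almost surely, whenever $U$ and $U'$ are eternal solutions for $\mathbf B$ and $\widehat{\mathbf B}$ with directions in $(0,\infty)$, the function $F(t)=U'_0(-t)+U_1(t)$ satisfies $\bigoplus_{\R}F=\infty$.
\end{lemma}

\begin{proof}
If the directions differ, then $F$ has a nonzero slope and the claim is clear. Suppose that both directions equal $\theta$, and that $\theta_2<\theta<\theta_1$ with $\theta_1,\theta_2$ rational. Let $h^i$ be the level-$1$ profile of $W^{\theta_i}[\mathbf B]$, and let $g^i$ be the level-$0$ profile of $W^{\theta_i}[\widehat{\mathbf B}]$. By Lemma \ref{l:dir}, $\bigoplus_\R F\ge F(0)+\max(S_+,S_-)$, where
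\[
S_+=\bigoplus_{t\ge0}[-g^1(-t)-h^2(t)],\qquad S_-=\bigoplus_{t\ge0}[-h^1(-t)-g^2(t)].
\]

The pairs $(h^1,h^2)$ and $(g^1,g^2)$ depend on disjoint sets of lines, so they are independent. Apply Lemma \ref{l:lift} to $W^{\theta_2}$. Since $\theta_2$ is rational, \eqref{e:sand} shows that the lift is $W^{\theta_2}[\mathbf Y]$ up to a constant. So $h^2=D(Z,h^1)$ with $Z$ independent of $h^1$. The restriction of $h^2$ to $[0,\infty)$ is thus a function of $Z$ and $h^1|_{[0,\infty)}$, and it is independent of $h^1|_{(-\infty,0]}$. The same holds for $g$.

Consequently $S_+$ and $S_-$ are independent. Each has the law of $Q$ in Theorem \ref{t:burke}, with $\mu=\lambda(\theta_2)-\lambda(\theta_1)$. Markov's inequality gives $\mathbb P(S_+\le r,\,S_-\le r)\le e^{2r}\mu^2$. A compact set of directions is covered by $O(2^k)$ such intervals with $\mu=O(2^{-k})$. Take a union bound, let $k\to\infty$, and then let $r\to\infty$.
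\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bi}]
Apply Theorem \ref{t:prior}(i) to $\mathbf B$ and $\widehat{\mathbf B}$. If one end of a bi-infinite geodesic has direction $0$ or $\infty$, then every ray toward that end is straight, and the geodesic is a line.

Otherwise all jump times $\tau_k$ are finite and both ends have directions in $(0,\infty)$. For each $n$, the function
\begin{equation}\label{e:Fn}
t\mapsto L_{(-n+1,\tau_{-n}),(0,t)}+L_{(1,t),(n,\tau_n)}
\end{equation}
is maximal at $\tau_0$. By \eqref{e:horo}, after subtraction of constants, these functions converge along a subsequence to a function $F$ as in Lemma \ref{l:bi}. Then $\sup F=F(\tau_0)<\infty$, a contradiction.
\end{proof}

\section{Proofs of the results in Section \ref{s:pos}}\label{s:pf3}

In this section $\beta=1$.

\subsection{Proof of Theorem \ref{t:gibbs}}
Let $\x=(m,s)$.

\smallskip\noindent\textbf{Step 1: $\Pi_\x^{\theta\sg}$ has direction $\theta$.} Under $\Pi_\x^U$, the variable $\tau_{n-1}$ has density $\exp(K_n(\x,\cdot)+U_n-U(\x))$. Let $\gamma'<\gamma<\theta$ with $\gamma$ rational. The function $W_n^{\theta\sg}-W_n^\gamma$ is nondecreasing, so $\tau_{n-1}$ is stochastically larger under $\Pi_\x^{\theta\sg}$ than under $\Pi_\x^\gamma$. By Lemma \ref{l:loc}, $\Pi_\x^{\theta\sg}(\tau_{n-1}\le\gamma'n)$ decays exponentially in $n$. The upper tail is handled in the same way, and the Borel--Cantelli lemma gives the claim.

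\smallskip\noindent\textbf{Step 2: conditioning on the tail.} Let $\Pi$ be a Gibbs measure rooted at $\x$, let $\mathcal T$ be the tail $\sigma$-algebra of the path, and put $\z_n=(n,\tau_n)$. By backward martingale convergence, the finite-dimensional marginals of \eqref{e:gibbs} converge $\Pi$-almost surely to those of $\Pi(\,\cdot\mid\mathcal T)$. In particular, for rational $t>s$,
\[
\exp\bigl(B_m(s,t)+L_{(m,t),\z_n}-L_{\x,\z_n}\bigr)\longrightarrow p(t):=\Pi(\tau_m>t\mid\mathcal T).
\]
Since $s<\tau_m<\infty$, almost surely $p$ is neither identically $0$ nor identically $1$.

The quantity $(h_m^\gamma-B_m)(s,t)$ is nonnegative, monotone in $\gamma$, and monotone in the interval $[s,t]$. For a fixed interval, $h_m^\gamma(s,t)$ is normal with mean $\lambda(\gamma)(t-s)$ and variance $t-s$. It follows that almost surely, for all $s<t$, this quantity tends to $\infty$ as $\gamma\downarrow0$ and to $0$ as $\gamma\uparrow\infty$.

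If $\liminf\tau_n/n=0$, then \eqref{e:c2} gives $p(t)\le e^{-(h_m^\gamma-B_m)(s,t)}$ for all rational $\gamma$, so $p\equiv0$. If $\limsup\tau_n/n=\infty$, then \eqref{e:c1} gives the reverse inequality for all rational $\gamma$, so $p\equiv1$. Hence, $\Pi$-almost surely, all limit points of $\tau_n/n$ lie in $(0,\infty)$.

For such a path, choose a subsequence along which $\tau_n/n\to\theta$ and $H_{\z_n}\to H\in\Sigma^\theta$, using Theorem \ref{t:martin}. The marginal densities of \eqref{e:gibbs} then converge pointwise to \eqref{e:doob} with $U=H$. By Scheff\'e's lemma, $\Pi(\,\cdot\mid\mathcal T)=\Pi_\x^H$. This measure is a convex combination of $\Pi_\x^{\theta-}$ and $\Pi_\x^{\theta+}$.

\smallskip\noindent\textbf{Part (i).} The first assertion follows from Step 1 and from averaging the conclusion of Step 2. For the second, the measures clearly agree if $\theta\notin\Theta$. Suppose conversely that they agree, and let $\Delta=W^{\theta+}-W^{\theta-}$. By \eqref{e:doob}, $\Delta(n,t)=\Delta(\x)$ for all $n>m$ and $t>s$. For any $\y$ and large $n$,
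\[
e^{\Delta(\y)}=\int e^{\Delta(n+1,\tau_n)}\,d\Pi_\y^{\theta-}.
\]
Step 1 and Fatou's lemma give $\Delta(\y)\ge\Delta(\x)$. Exchanging the signs gives the reverse inequality. So $\Delta$ is constant, and $\theta\notin\Theta$.

\smallskip\noindent\textbf{Part (ii).} Conditioning on a tail event preserves the Gibbs property, so an extremal $\Pi$ is trivial on $\mathcal T$. By Step 2 it is a convex combination of $\Pi_\x^{\theta\pm}$ for some $\theta$, and hence equal to one of them. Conversely, if $\Pi_\x^{\theta\sg}$ is a proper convex combination of two Gibbs measures, then both have direction $\theta$. By Part (i) they lie on a segment of which $\Pi_\x^{\theta\sg}$ is an endpoint, so both equal $\Pi_\x^{\theta\sg}$.

\smallskip\noindent\textbf{Part (iii).} Let $\Pi$ be a bi-infinite Gibbs measure. Given $(\tau_k)_{k<0}$, the rest of the path follows a Gibbs measure rooted at $(0,\tau_{-1})$. By Step 2, the limit points of $\tau_n/n$ as $n\to\infty$ lie in $(0,\infty)$. By reflection, the same holds as $n\to-\infty$.

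Given $(\tau_k)_{|k|\ge n}$, the density of $\tau_0$ is proportional to the exponential of \eqref{e:Fn}. Along a subsequence, and after subtraction of constants, \eqref{e:Fn} converges to a function $F$ with $\int e^F=\infty$, by \eqref{e:horo} and Lemma \ref{l:bi}. So for each $r$, the backward martingale $\Pi(|\tau_0|\le r\mid\tau_k,\ |k|\ge n)$ has limit $0$. Thus $\Pi(|\tau_0|\le r)=0$ for every $r$, which is impossible. \qed

\subsection{Proof of Theorem \ref{t:kpz}}\label{ss:kpz}
We use the facts listed in Theorem \ref{t:kpzin}. Parts (ii) and (iii) of that theorem show that $w^{\lambda\pm}$ are eternal solutions with slope $\lambda$, and hence so are their combinations.

For the converse, let $u$ be an eternal solution with slope $\lambda$. Fix $t\in\Z$ and rationals $\lambda_1<\lambda_2<\lambda<\lambda_3$. We write $u$, $w^\pm$ and $w_i$ for the restrictions of $u$, $w^{\lambda\pm}$ and $w^{\lambda_i}$ to time $t$, and we put $k_{r,z}(y)=\cZ(t,y\,|\,r,z)$.

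\smallskip\noindent\textbf{Step 1: localization.} For $y<y'$, the ratio $k_{r,z}(y)/k_{r,z}(y')$ decreases in $z$, by total positivity of order two. Therefore
\[
\limsup_{r\to-\infty}\int_{\lambda_3|r|}^\infty k_{r,z}(y)\,u(r,z)\,dz\le u(y')\frac{w_3(y)}{w_3(y')}.
\]
The right side tends to $0$ as $y'\to\infty$. The range $z\le\lambda_2|r|$ is handled in the same way, with $y'\to-\infty$. Hence, pointwise in $y$,
\begin{equation}\label{e:window}
u(y)=\lim_{r\to-\infty}\int_{\lambda_2|r|}^{\lambda_3|r|}k_{r,z}(y)\,u(r,z)\,dz .
\end{equation}
It follows that $u/w_2$ and $w_3/u$ are nondecreasing. Letting $\lambda_2\uparrow\lambda$ and $\lambda_3\downarrow\lambda$, we find that
\begin{equation}\label{e:kpzsand}
u/w^-\text{ and }w^+/u\text{ are nondecreasing.}
\end{equation}

\smallskip\noindent\textbf{Step 2: a convex curve.} Fix rationals $y_0<y_1<y_2$. To a function $v$ with $v(y_0)>0$, associate the point
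\[
P(v)=(\xi(v),\eta(v))=\bigl(v(y_1)/v(y_0),\ v(y_2)/v(y_0)\bigr).
\]
Along the curve $z\mapsto P(k_{r,z})$, the coordinate $\xi$ is strictly increasing, by total positivity of order two. The coordinate $\eta$ is a convex function of $\xi$, by total positivity of order three.

Consider the line through the points of this curve at $z=\lambda_1|r|$ and $z=\lambda_2|r|$. By convexity, the vertical height of the curve above this line is nonnegative and nondecreasing for $z\ge\lambda_2|r|$. The point associated with the integral in \eqref{e:window} is an average of the points with $\lambda_2|r|\le z\le\lambda_3|r|$. Its height therefore lies between $0$ and the height at $z=\lambda_3|r|$.

By Theorem \ref{t:kpzin}(iii), $w_2/w_1$ is strictly increasing. So the line through $P(w_1)$ and $P(w_2)$ has a finite positive slope. Let $d(v)$ be the height of $P(v)$ above it. Letting $r\to-\infty$, we obtain
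\begin{equation}\label{e:height}
0\le d(u)\le d(w_3).
\end{equation}
The same bounds hold for $w^\pm$, which are also eternal solutions with slope $\lambda$.

\smallskip\noindent\textbf{Step 3: the height is small.} We claim that for fixed $\lambda_1<\lambda_2<\lambda_3\le\lambda_1+1$,
\begin{equation}\label{e:Ed}
\Ee\bigl[d(w_3)/\eta(w_1)\bigr]\le C(\lambda_3-\lambda_1)^2,
\end{equation}
where $C$ depends only on $y_2-y_0$. The left side does not change when the $w_i$ are multiplied by constants. By Theorem \ref{t:kpzin}(iii), we may therefore assume, with $s=-y$, that
\[
\log w_1=-Z_1,\qquad\log w_2=\Phi_{Z_1}(-Z_2),\qquad\log w_3=\Phi_{Z_1}\Phi_{Z_2}(-Z_3).
\]
Apply Lemma \ref{l:three} with $G=-Z_3$ and $J=[-y_2,-y_0]$. On $J$, the function $e^{\varphi_1}$ is a multiple of $w_1$. Splitting the integral $\Phi_{Z_1}(-Z_2)$ at $T=-y_0$ shows that $e^{\varphi_2}$ is a linear combination of $w_1$ and $w_2$.

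So \eqref{e:three} gives $w_3=v+\tilde v$ on $[y_0,y_2]$, where $v$ lies in the span of $w_1$ and $w_2$, and
\[
\tilde v\ge0,\qquad \tilde v(y_0)=0,\qquad \tilde v(y_2)\le\rho\,\eta(w_1)\,w_3(y_0).
\]
The point $P(v)$ lies on the line, and the line has positive slope. Hence $d(w_3)\le\tilde v(y_2)/w_3(y_0)\le\rho\,\eta(w_1)$, which proves \eqref{e:Ed}.

Now take the triples $2^{-k}(j-1,j,j+2)$ in a fixed bounded interval. By \eqref{e:Ed}, the sum of their variables $d(w_3)/\eta(w_1)$ has mean $O(2^{-k})$, and so it tends to zero almost surely. Intersect these events over integer intervals, integer times $t$ and rational $y_0<y_1<y_2$. Since $\eta(w_1)\le\eta(w^-)$, on the resulting event every $\lambda$ admits triples with $\lambda_2<\lambda<\lambda_3$ and $d(w_3)$ arbitrarily small.

\smallskip\noindent\textbf{Step 4: conclusion.} By \eqref{e:kpzsand}, $\xi(u)=\alpha\xi(w^-)+(1-\alpha)\xi(w^+)$ for some $\alpha\in[0,1]$. By \eqref{e:height},
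\[
|\eta(u)-\alpha\eta(w^-)-(1-\alpha)\eta(w^+)|=|d(u)-\alpha d(w^-)-(1-\alpha)d(w^+)|\le d(w_3).
\]
By Step 3, the left side is zero. So the determinant of $(w^-,u,w^+)$ vanishes at every rational triple of points. By continuity, the three functions are linearly dependent.

If $w^-$ and $w^+$ are proportional, then \eqref{e:kpzsand} shows that $u$ is a positive multiple of them. Otherwise $u=a_tw^-+b_tw^+$ for some real $a_t,b_t$. Choosing $y_0<y_1$ with $\xi(w^-)<\xi(w^+)$ and using \eqref{e:kpzsand} shows that $a_t,b_t\ge0$.

By \eqref{e:she}, the identity $u=a_tw^{\lambda-}+b_tw^{\lambda+}$ extends to all times after $t$. For $t\le0$ this gives $a_t+b_t=u(0,0)$. A subsequential limit of $(a_t,b_t)$ as $t\to-\infty$ completes the proof. \qed

\appendix
\section{Results from the literature}

The following is the Burke property of \cite[Theorems 4 and 5]{OY}, with time reversed. The law of $Q$ for $\beta=1$ is Dufresne's identity. A common drift can be added to both inputs, since this does not change $Q$.

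\begin{theorem}\label{t:burke}
Let $B$ and $Z$ be independent Brownian motions with drifts $\nu$ and $\nu+\mu$, where $\mu>0$. Then $D(Z,B)$ and $R(Z,B)$ are independent Brownian motions with drifts $\nu+\mu$ and $\nu$. For each $t$, the variable $Q=Q(Z,B)(t)$ is independent of the increments of $(D,R)$ on $[t,\infty)$. If $\beta=\infty$, then $Q$ is exponential with rate $\mu$. If $\beta=1$, then $e^{-Q}$ has the gamma law with shape $\mu$ and rate one. In both cases $\Ee Q=c(\mu)$ and $\Ee e^{-Q}\le\mu$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.5, 4.3, 4.8, 4.11, 4.32, 4.36]{SS}}]\label{t:prior}
Almost surely, BLPP has the following properties, for all $\theta>0$, both signs, and all $\x=(m,s)$.
\begin{enumerate}
\item The set $\T_\x^{\theta\sg}$ is nonempty and consists of geodesics with direction $\theta$. Between points $\y\le\z$ on such a geodesic, the energy is $W^{\theta\sg}(\y)-W^{\theta\sg}(\z)$. Every semi-infinite geodesic has a direction in $[0,\infty]$, and the directions $0$ and $\infty$ occur only for vertical and horizontal rays.
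\item Any two $\theta\sg$ Busemann geodesics coalesce. If $\x\in\Z\times\Q$, then $\T_\x^{\theta\sg}$ has one element.
\item The set $\T_\x^{\theta-}$ contains two elements with different $\tau_m$ if and only if $\theta^R_\x<\theta\le\theta^L_\x$. For $\T_\x^{\theta+}$ the condition is $\theta^R_\x\le\theta<\theta^L_\x$. There are points with $\theta^R_\x<\theta^L_\x$, and for these both directions lie in $\Theta$. The set $\Theta$ is countable and dense in $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:kpzin}
The stochastic heat equation has the following properties.
\begin{enumerate}
\item {\rm\cite{AJRS}} Almost surely, $\cZ$ is continuous and strictly totally positive: $\det[\cZ(t,y_i\,|\,r,z_j)]_{i,j\le n}>0$ for all $n\ge1$, $r<t$, $y_1<\dots<y_n$ and $z_1<\dots<z_n$.
\item {\rm\cite[Theorems 3.1 and 3.16]{JRS22}} Almost surely, each $w^{\lambda\sg}$ is a positive continuous solution of \eqref{e:she} with $w^{\lambda\sg}(0,0)=1$. For $y<y'$, the ratios $w^{\lambda\mp}(t,y')/w^{\lambda\mp}(t,y)$ are the left- and right-continuous versions of one nondecreasing function of $\lambda$. For each fixed $\lambda$, almost surely $w^{\lambda-}=w^{\lambda+}=:w^\lambda$ and, for all $t,y,y'$,
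\[
\lim_{r\to-\infty}\frac{\cZ(t,y'\,|\,r,\lambda|r|)}{\cZ(t,y\,|\,r,\lambda|r|)}=\frac{w^\lambda(t,y')}{w^\lambda(t,y)}.
\]
\item {\rm\cite[Theorem 1.1 and Section 1.2]{GRSS}} Fix $t$ and $\lambda_1<\lambda_2<\lambda_3$, and let $Z_1,Z_2,Z_3$ be independent Brownian motions with these drifts. Modulo additive constants, the three functions $s\mapsto\log w^{\lambda_i}(t,-s)$ have the joint law of
\[
-Z_1,\qquad\Phi_{Z_1}(-Z_2),\qquad\Phi_{Z_1}\Phi_{Z_2}(-Z_3),
\]
where $\beta=1$. Each $\log w^{\lambda_i}(t,\cdot)$ is, up to a constant, a Brownian motion with drift $\lambda_i$.
\end{enumerate}
\end{theorem}

Part (iii) is the formula of \cite{GRSS} after the substitution $Z_i(s)=-Y^i(-s)$, where the $Y^i$ are the Brownian motions of that paper.

\end{document}
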